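\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathscr F}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\kh}{\kappa_H}
\newcommand{\kg}{\kappa_G}
\newcommand{\vfi}{\varphi}
\newcommand{\loc}{\textup{loc}}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Minimizers for axisymmetric multiphase membranes:\\
a short proof by area parametrization.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choksi, Morandotti and Veneroni proved that the two-phase Canham-Helfrich
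energy with line tension attains its minimum among finite families of closed
axisymmetric surfaces with given area, volume and phase area. We give a short,
self-contained proof of this theorem. Using area as the independent variable,
we describe a whole family by a few functions on one fixed interval. The
bending energy is then a convex integral with respect to Lebesgue measure, and
a single integration by parts controls all degenerations at the axis of
revolution.
\end{abstract}
\bigskip

\noindent\textbf{Keywords:} Helfrich functional, multicomponent vesicles,
surfaces of revolution, area parametrization, direct method.
\medskip

\noindent\textbf{AMS subject classification}: 49Q10, 49J45 (53A05, 92C10).

\section{Introduction and main result}

A vesicle made of several kinds of lipids may split into domains of two liquid
phases, $A$ and $B$. Each phase resists bending in its own way, and the
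boundary between them carries a tension. In the model of J\"ulicher and
Lipowsky \cite{JL}, which builds on \cite{Canham} and \cite{Helfrich}, the
equilibrium shapes minimize
\begin{equation}
\label{eq:helfrich}
 \F(\Sigma,\vfi)=\int_\Sigma\Big(\frac{\kh(\vfi)}{2}\,(H-H_0(\vfi))^2
 +\kg(\vfi)\,K\Big)\,dS+\sigma\,\mathcal H^1(\Gamma).
\end{equation}
Here $\Sigma$ is a closed surface with principal curvatures $k_1,k_2$, and
$H=k_1+k_2$, $K=k_1k_2$. The function $\vfi$ equals $1$ on phase $A$ and $0$ on
phase $B$, and $\mathcal H^1(\Gamma)$ is the length of the interface.

Choksi, Morandotti and Veneroni \cite{CMV} proved that \eqref{eq:helfrich} has
a constrained minimizer in the axisymmetric class. Their argument rests on the
compactness theory for systems of generating curves developed in \cite{CV}.
Independently, Helmers \cite{Helmers} obtained minimizers in a closely related
setting from the $\Gamma$-convergence of a phase field approximation. Metsch
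\cite{Metsch} adapted the method of \cite{CV} to the Willmore energy of a
single surface, and dispensed there with measure-function pairs. Without
symmetry, minimizers exist in weaker classes: see \cite{MS} for one phase, and
\cite{BLS} for multiphase varifolds with $-6/5<\kg/\kh<0$.

The purpose of this note is to prove the full theorem of \cite{CMV} with
elementary one-dimensional analysis. No result from the papers above is used.

\subsection{Axisymmetric two-phase vesicles}
We recall the setting of \cite{CMV}.

\paragraph{i) Surfaces.} A closed surface $\Sigma$ is generated by rotating a
curve $\g=(\g_1,\g_2)$ about the axis $\{\g_1=0\}$. Its area measure is
$d\mu_\g=2\pi\g_1|\dot\g|\,dt$. We require
\begin{equation}
\label{eq:curve}
\begin{gathered}
 \g\in C^0([0,1];\R^2)\cap C^1((0,1);\R^2),\qquad \ddot\g\in L^2(\mu_\g;\R^2),\\
 \g_1(0)=\g_1(1)=0,\qquad \g_1>0\ \text{ and }\ \dot\g\neq0\ \text{ in }(0,1).
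\end{gathered}
\end{equation}
Self-intersections are allowed. Area, volume and principal curvatures are
defined by
\begin{equation}
\label{eq:geom}
 |\Sigma|=\int_0^1d\mu_\g,\quad
 \Vol(\Sigma)=\pi\int_0^1\g_1^2\dot\g_2\,dt,\quad
 k_1=\frac{\ddot\g_2\dot\g_1-\ddot\g_1\dot\g_2}{|\dot\g|^3},\quad
 k_2=\frac{\dot\g_2}{\g_1|\dot\g|}.
\end{equation}

\paragraph{ii) Phases.} A phase is a function
$\vfi\in BV_\loc((0,1);\{0,1\})$. Its jump set $J(\vfi)$ may accumulate at $0$
and $1$. Phase $A$ has area $\int_0^1\vfi\,d\mu_\g$, and the interface has
length $2\pi\sum_{t\in J(\vfi)}\g_1(t)$.

\paragraph{iii) Parameters.} The coefficients $\kh(\vfi),\kg(\vfi),H_0(\vfi)$
take the values $\kh^A,\kg^A,H_0^A$ for $\vfi=1$ and $\kh^B,\kg^B,H_0^B$ for
$\vfi=0$. We assume
\begin{equation}
\label{eq:param}
 \sigma>0,\qquad \kh^i>0,\qquad -2<\kg^i/\kh^i<0,\qquad H_0^i\in\R
 \qquad(i=A,B).
\end{equation}
Writing $k=(k_1,k_2)$ and
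$$ W(\vfi,k):=\frac{\kh(\vfi)}{2}\,(k_1+k_2-H_0(\vfi))^2+\kg(\vfi)\,k_1k_2, $$
the energy \eqref{eq:helfrich} reads
$$ \F(\Sigma,\vfi)=\int_0^1W(\vfi,k)\,d\mu_\g
   +2\pi\sigma\sum_{t\in J(\vfi)}\g_1(t). $$
As $W$ is bounded below (Lemma \ref{lemma:convex}), this is a well-defined
element of $(-\infty,+\infty]$ whenever $|\Sigma|<\infty$.

\begin{defi}
A couple $(\Sigma,\vfi)$ as in i) and ii) is \emph{admissible}. For a finite
family $S$ of admissible couples, the area, the volume, the phase area and the
energy $\mathcal F(S)$ are the sums of those of its members.
\end{defi}

\paragraph{iv) Main result.} The following is \cite[Theorem 1]{CMV}.

\begin{theo}
\label{th:main}
Assume \eqref{eq:param}, and let
$$ \A>0,\qquad 0<\mathcal V<\frac{\A^{3/2}}{6\sqrt\pi},\qquad 0\le\Pi_A\le\A. $$
Then $\mathcal F$ attains a finite minimum on the set
$\mathcal S(\A,\Pi_A,\mathcal V)$ of all finite families of admissible couples
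with area $\A$, phase area $\Pi_A$ and volume $\mathcal V$.
\end{theo}

\subsection{Structure of the proof and plan of the paper}

Along a minimizing sequence, components may shrink to points, necks may pinch,
and interfaces may drift to the axis. In \cite{CV,CMV} each component is
parametrized with constant speed. One then has to bound the number of
components, separate those that vanish, prove strong convergence of the
tangents, and study the limit curves at the axis. Moreover, the curvatures
belong to $L^2$ spaces whose measures vary along the sequence.

We parametrize by area instead, and place the components one after another on
the interval $[0,\A/2\pi]$. The area constraint is then automatic, and all
curvatures belong to the same Hilbert space. The squared distance $x^2$ from
the axis is $2$-Lipschitz, whatever the number of components, so we never have
to follow an individual component. Vanishing components and pinching necks just
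produce zeros of the limit function $x$. These are controlled by the estimate
$$ \sqrt{2|I|}\ \le\ \int_I\frac{da}{x}\ \le\ \int_I|H|\,da, $$
valid on each connected component $I$ of $\{x>0\}$. The upper bound shows that
no area collapses onto the axis and that the limit curves have finite length.
The two bounds together show that there are finitely many limit curves.

Section \ref{sec:prelim} contains this estimate and the change of variables.
Section \ref{sec:exist} carries out the direct method.

\subsection{Discussion}

\paragraph{Origin of the ingredients.} The area variable is familiar from the
study of the axisymmetric shape equations, see \cite{PSZ} and
\cite[Section 3.3]{RBH}. It is also the action coordinate of a surface of
revolution \cite{Hwang}. The upper bound above is the length estimate of
Helmers \cite[Section 2.3]{Helmers}, and we prove it by the integration by
parts used in \cite[Section 2.3]{CV}. The resulting lower bound for $\int H^2$
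is a non-sharp form of Willmore's inequality. Chains of spheres described by a
single curve appear as limit objects in \cite{CV,Helmers,Metsch}. The
coercivity of $W$ is a standard observation \cite{CV,CMV,Helmers}, and the
convexity of the full integrand is the source of lower semicontinuity in
\cite{BLS}. Our contribution is to run the direct method in the area variable,
for the whole family at once, and to observe that the length estimate is then
the only geometric fact required.

\paragraph{The admissible class.} In \cite{CMV} the conditions
$\g_1(0)=\g_1(1)=0$ and $\dot\g\ne0$ are conveyed by speaking of closed
immersed surfaces. They are explicit in \cite[Definition 1]{CV}, where the
speed is also taken constant. We allow competitors with any regular
parametrization and produce a minimizer with constant speed, so both
conventions are covered.

\paragraph{The Gaussian term.} We never separate the two terms of $W$. A
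homogeneous sphere that shrinks to a point carries the negative amount
$4\pi\kg^i$ of Gaussian energy, so this term alone is not lower semicontinuous.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}
A dot denotes the derivative in the curve parameter $t$, and a prime the
derivative in the area variable $a$. For $\tau\in\R^2$ we set
$\tau^\perp:=(-\tau_2,\tau_1)$. If $\Omega\subset\R$ is open, the elements of
$BV_\loc(\Omega;\{0,1\})$ are, up to null sets, the $\{0,1\}$-valued functions
that are step functions on every compact interval in $\Omega$. We write
$J(\vfi)\subset\Omega$ for the set of jumps. The only compactness theorems we
use are that of Arzel\`a and Ascoli, and the weak sequential compactness of
bounded sets in a Hilbert space. Together they imply that a bounded sequence in
$H^1$ of a compact interval has a subsequence converging both weakly in $H^1$
and uniformly.

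\subsection{Parametrization by area}

In the next definition $x$ stands for the distance from the axis, $\tau$ for
the unit tangent of the generating curve, and $2\pi\,da$ for the area element.

\begin{defi}
\label{def:profile}
Let $T>0$. A \emph{profile} on $[0,T]$ is a quadruple $P=(x,\tau,k,\vfi)$ with
the following properties.
\begin{itemize}
\item[(i)] $x:[0,T]\to[0,\infty)$ is continuous, $x(0)=x(T)=0$, and the open
set $\Omega:=\{x>0\}$ has full measure in $[0,T]$.
\item[(ii)] $x\in C^1(\Omega)$, $\tau\in H^1_\loc(\Omega;\R^2)$ with
$|\tau|=1$, $k\in L^2((0,T);\R^2)$, and $\vfi\in BV_\loc(\Omega;\{0,1\})$.
\item[(iii)] Almost everywhere in $\Omega$,
\begin{equation}
\label{eq:ode}
 (x^2)'=2\tau_1,\qquad x\,\tau'=k_1\tau^\perp,\qquad x\,k_2=\tau_2.
\end{equation}
\end{itemize}
Its volume, phase area and energy are
\begin{gather}
 \Vol(P):=\pi\int_0^Tx^2k_2\,da,\qquad \Pi(P):=2\pi\int_0^T\vfi\,da,
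 \label{eq:constraints}\\
 \E(P):=2\pi\int_0^TW(\vfi,k)\,da+2\pi\sigma\sum_{a\in J(\vfi)}x(a).
 \label{eq:energy}
\end{gather}
\end{defi}

We do not assume that $\Omega$ has finitely many components. This follows from
the next lemma.

\begin{lemma}[Length estimate]
\label{lemma:length}
For every profile, $x$ has finitely many zeros, $x^2$ is $2$-Lipschitz on
$[0,T]$, and
\begin{equation}
\label{eq:length}
 \int_0^T\frac{da}{x}\le\sqrt{2T}\,\|k\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $I=(\alpha,\beta)$ be a connected component of $\Omega$, and let
$H=k_1+k_2$. By \eqref{eq:ode} and $|\tau|=1$, in $I$ we have
$$ (x\tau_1)'=\frac{\tau_1^2}{x}-k_1\tau_2
   =\frac1x-\frac{\tau_2^2}{x}-k_1\tau_2=\frac1x-H\tau_2. $$
Integrate over $(\alpha+\e,\beta-\e)$ and let $\e\to0$. Since
$x(\alpha)=x(\beta)=0$, we get $\int_Ida/x=\int_IH\tau_2\,da$. On the other
hand, $(x^2)'\le2$ gives $x(a)\le\sqrt{2(a-\alpha)}$. Hence
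\begin{equation}
\label{eq:chain}
 \sqrt{2|I|}\le\int_I\frac{da}{x}\le\int_I|H|\,da
 \le\sqrt{|I|}\,\Big(\int_IH^2\,da\Big)^{1/2}.
\end{equation}
Thus $\int_IH^2\,da\ge2$ for every component, and there can be only finitely
many of them. As $\Omega$ has full measure, its complement is a finite set.
The Lipschitz bound now follows from $|(x^2)'|\le2$. Finally, summing the
middle inequality of \eqref{eq:chain} over the components and using
$|H|\le\sqrt2\,|k|$, we obtain \eqref{eq:length}.
\end{proof}

\begin{lemma}[Change of variables]
\label{lemma:change}
Every finite family of admissible couples with area $2\pi T$ and
square-integrable principal curvatures gives a profile on $[0,T]$ with the same
volume, phase area and energy. Conversely, every profile on $[0,T]$ arises in
this way from a family whose generating curves have constant speed.
\end{lemma}

\begin{proof}
For one couple $(\Sigma,\vfi)$, let $a(t):=\int_0^t\g_1|\dot\g|$. This is a
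homeomorphism of $[0,1]$ onto $[0,|\Sigma|/2\pi]$ and a $C^1$ diffeomorphism of
the interiors. Regard $x:=\g_1$, $\tau:=\dot\g/|\dot\g|$, $k$ and $\vfi$ as
functions of $a$. By \eqref{eq:curve}, $\tau$ is locally $H^1$, and by
\eqref{eq:geom},
$$ \dot x=|\dot\g|\,\tau_1,\qquad \dot\tau=|\dot\g|\,k_1\tau^\perp,\qquad
   x\,k_2=\tau_2. $$
Since $da=x|\dot\g|\,dt$, these are the equations \eqref{eq:ode}. Moreover
$d\mu_\g=2\pi\,da$ and $\dot\g_2\,dt=k_2\,da$, so volume, phase area and energy
take the form \eqref{eq:constraints}--\eqref{eq:energy}. For a family, place
the intervals of its members end to end. Since $x$ vanishes at the junctions,
the result is a profile on $[0,T]$, and the three quantities add up.

Conversely, let $P$ be a profile and let $I=(\alpha,\beta)$ be a component of
$\Omega$. By Lemma \ref{lemma:length} there are finitely many components, their
closures cover $[0,T]$, and $\ell:=\int_Ida/x$ is finite. The function
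$t(a):=\ell^{-1}\int_\alpha^a1/x$ is a homeomorphism of $[\alpha,\beta]$ onto
$[0,1]$ and a $C^1$ diffeomorphism of the interiors. Define
$$ \g(t(a)):=\Big(x(a),\ \int_\alpha^ak_2\Big), $$
and regard $\vfi$ as a function of $t$. Since $da=\ell x\,dt$, the equations
\eqref{eq:ode} give
$$ \dot\g=\ell\,\tau,\qquad \ddot\g=\ell^2k_1\tau^\perp,\qquad
   d\mu_\g=2\pi\,da. $$
So $\g$ has constant speed and satisfies \eqref{eq:curve}, its curvatures
\eqref{eq:geom} are $k_1$ and $k_2$, and its area variable is $a-\alpha$. The
couples obtained from all the components therefore form a finite admissible
family whose profile is $P$.
\end{proof}

\section{Existence of a minimizer}
\label{sec:exist}

The assumption on the rigidities enters only through the following lemma.

\begin{lemma}[Convexity and coercivity]
\label{lemma:convex}
There are $c_1,c_2>0$ such that, for $\vfi\in\{0,1\}$, the function
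$W(\vfi,\cdot)$ is convex and $W(\vfi,k)\ge c_1|k|^2-c_2$ for all $k\in\R^2$.
\end{lemma}

\begin{proof}
$W(\vfi,\cdot)$ is a quadratic polynomial with Hessian
$$ \begin{pmatrix}\kh&\kh+\kg\\ \kh+\kg&\kh\end{pmatrix}. $$
The eigenvalues are $2\kh+\kg$ and $-\kg$, and both are positive by
\eqref{eq:param}.
\end{proof}

\subsection{Compactness}

\begin{prop}[Compactness]
\label{prop:comp}
Let $P^n=(x^n,\tau^n,k^n,\vfi^n)$ be profiles on $[0,T]$ with
$\sup_n\E(P^n)<\infty$. Then there is a profile $P=(x,\tau,k,\vfi)$ on $[0,T]$
such that, along a subsequence,
\begin{equation}
\label{eq:conv}
 x^n\to x\ \text{ uniformly},\qquad k^n\weakto k\ \text{ weakly in }L^2,\qquad
 \vfi^n\to\vfi\ \text{ a.e.}
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lemma:convex} and $\sigma>0$, there is a constant $C$ such that
\begin{equation}
\label{eq:bounds}
 \|k^n\|_{L^2}\le C,\qquad \sum_{a\in J(\vfi^n)}x^n(a)\le C.
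\end{equation}
The functions $(x^n)^2$ are $2$-Lipschitz and vanish at $0$ and $T$. Along a
subsequence they converge uniformly, and hence so do their square roots. We may
thus assume the first two convergences in \eqref{eq:conv}, with $x$ continuous
and $x(0)=x(T)=0$. By Fatou's lemma and \eqref{eq:length}, with $1/0=+\infty$,
$$ \int_0^T\frac{da}{x}\le\liminf_{n\to\infty}\int_0^T\frac{da}{x^n}
   \le\sqrt{2T}\,C. $$
Therefore $\Omega:=\{x>0\}$ has full measure.

Let $Q\subset\Omega$ be a compact interval. There is $\e>0$ such that
$x^n\ge\e$ on $Q$ for all large $n$. By \eqref{eq:ode} and \eqref{eq:bounds},
$$ \|(\tau^n)'\|_{L^2(Q)}\le C/\e,\qquad
   \#\big(J(\vfi^n)\cap Q\big)\le C/\e. $$
Along a subsequence, $\tau^n$ then converges weakly in $H^1(Q)$ and uniformly
on $Q$. We can also arrange that the step functions $\vfi^n|_Q$ have the same
initial value and the same number of jumps, and that the positions of the jumps
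converge. Then $\vfi^n$ converges a.e.\ on $Q$ to a $\{0,1\}$-valued step
function. A diagonal argument over the intervals $Q$ with rational endpoints
gives one subsequence, and limits $\tau\in H^1_\loc(\Omega;\R^2)$ with
$|\tau|=1$ and $\vfi\in BV_\loc(\Omega;\{0,1\})$, for which these convergences
hold on every $Q$. In particular $\vfi^n\to\vfi$ a.e.\ in $[0,T]$.

It remains to verify \eqref{eq:ode} on each $Q$. The functions $(x^n)^2$ and
their derivatives $2\tau_1^n$ converge uniformly, so $x\in C^1(\Omega)$ and the
first equation holds. In the other two equations, every product has one factor
converging uniformly and one converging weakly in $L^2(Q)$. Hence they pass to
the limit as well.
\end{proof}

\subsection{Lower semicontinuity}

\begin{prop}[Lower semicontinuity]
\label{prop:lsc}
If the profiles $P^n$ and $P$ satisfy \eqref{eq:conv}, then
$$ \Vol(P^n)\to\Vol(P),\qquad \Pi(P^n)\to\Pi(P),\qquad
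   \liminf_{n\to\infty}\E(P^n)\ge\E(P). $$
\end{prop}

\begin{proof}
The first two claims are immediate from \eqref{eq:constraints}. For the bending
energy, convexity gives
$$ W(\vfi^n,k^n)\ge W(\vfi^n,k)+\nabla_kW(\vfi^n,k)\cdot(k^n-k). $$
We have $|W|\le C(1+|k|^2)$ and $|\nabla_kW|\le C(1+|k|)$. By dominated
convergence, $W(\vfi^n,k)\to W(\vfi,k)$ in $L^1$ and
$\nabla_kW(\vfi^n,k)\to\nabla_kW(\vfi,k)$ in $L^2$. Since $k^n-k\weakto0$ in
$L^2$, it follows that
\begin{equation}
\label{eq:lsc1}
 \liminf_{n\to\infty}\int_0^TW(\vfi^n,k^n)\,da\ge\int_0^TW(\vfi,k)\,da.
\end{equation}

For the line energy, take distinct points $a_1,\dots,a_N\in J(\vfi)$ and
disjoint open intervals $U_j\ni a_j$ with closure in $\{x>0\}$. For large $n$
we have $U_j\subset\{x^n>0\}$, and $\vfi^n$ has a jump in $U_j$. Indeed,
otherwise infinitely many $\vfi^n$ would be constant a.e.\ on $U_j$, and so
would $\vfi$. By the uniform convergence of $x^n$,
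$$ \liminf_{n\to\infty}\sum_{a\in J(\vfi^n)}x^n(a)\ge\sum_{j=1}^N\inf_{U_j}x. $$
Shrinking each $U_j$ to $a_j$, and then taking the supremum over the finite
subsets of $J(\vfi)$, we obtain
\begin{equation}
\label{eq:lsc2}
 \liminf_{n\to\infty}\sum_{a\in J(\vfi^n)}x^n(a)\ge\sum_{a\in J(\vfi)}x(a).
\end{equation}
The last claim follows from \eqref{eq:lsc1} and \eqref{eq:lsc2}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

We first exhibit a competitor with finite energy. For
$0<\rho<\sqrt{\A/4\pi}$, close a cylinder of radius $\rho$ and height
$\A/(2\pi\rho)-2\rho$ with two hemispheres. This surface has bounded
curvatures, and its generating curve, run upwards with constant speed,
satisfies \eqref{eq:curve}. Its area is $\A$, and its volume
$\A\rho/2-2\pi\rho^3/3$ takes every value in $(0,\A^{3/2}/(6\sqrt\pi))$ as
$\rho$ varies. Choose $\rho$ so that the volume is $\mathcal V$, and let phase
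$A$ be the region of area $\Pi_A$ below a suitable horizontal plane.

Together with Lemma \ref{lemma:convex}, this shows that the infimum $m$ of
$\mathcal F$ on $\mathcal S(\A,\Pi_A,\mathcal V)$ is finite. Let $S^n$ be a
minimizing sequence with finite energies. By Lemma \ref{lemma:convex} its
curvatures are square-integrable, so Lemma \ref{lemma:change} gives profiles
$P^n$ on $[0,\A/2\pi]$ with
$$ \Vol(P^n)=\mathcal V,\qquad \Pi(P^n)=\Pi_A,\qquad \E(P^n)\to m. $$
By Propositions \ref{prop:comp} and \ref{prop:lsc} there is a profile $P$ on
the same interval with $\Vol(P)=\mathcal V$, $\Pi(P)=\Pi_A$ and $\E(P)\le m$.
By Lemma \ref{lemma:change} again, $P$ comes from a family
$S\in\mathcal S(\A,\Pi_A,\mathcal V)$ with $\mathcal F(S)=\E(P)\le m$. Hence
$S$ is a minimizer. \qed

\begin{rem}
The proof did not need the fact that curves of finite energy meet the axis
orthogonally, see \cite{CV} and \cite[Section 2.2]{Helmers}. For completeness,
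here is Helmers' argument in the area variable. On a component $(\alpha,\beta)$
of $\Omega$ we have $\tau_1'=-k_1k_2\in L^1$, so $\tau_1$ has a limit at
$\alpha$. The function
$$ \frac{1-\tau_1^2}{a-\alpha}=\frac{x^2k_2^2}{a-\alpha}\le2k_2^2 $$
is integrable, so this limit is $\pm1$. It is $+1$ because $(x^2)'=2\tau_1$ and
$x>0=x(\alpha)$. Likewise $\tau\to(-1,0)$ at $\beta$. Each surface of the
minimizing family is therefore a $C^1$ immersed sphere.
\end{rem}

\end{document}
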